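\documentclass{amsart}
\usepackage{times,amssymb}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}

\numberwithin{prop}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\Dt}{\overleftarrow{D}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Path}{\mathcal{P}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\rclb}{\mathrm{lb}_{rc}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lt}{\tilde{L}}
\newcommand{\Qt}{\tilde{Q}}
\newcommand{\Zt}{\tilde{Z}}
\newcommand{\pt}{\tilde{p}}

\begin{document}

\title[Fermionic formula for unrestricted Kostka polynomials]
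{A short proof of the fermionic formula for unrestricted Kostka polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Deka and Schilling that unrestricted paths in a
tensor product of Kirillov--Reshetikhin crystals of type $A_{n-1}^{(1)}$ are in statistics
preserving bijection with unrestricted rigged configurations. Their lower bound tableaux are
shown to be equivalent to one condition: every chain of strings has nonnegative cocharge.
The least cocharge of a chain is conserved by the Kirillov--Reshetikhin algorithm.
The theorem then follows from the highest weight case by shifting the riggings.
No crystal operators on rigged configurations are needed.
\end{abstract}

\maketitle

\section{Introduction}
The Kostka polynomials $K_{\la\mu}(q)$ refine the weight multiplicities of $\mathrm{GL}(n)$
by a grading. Lascoux and Sch\"utzenberger~\cite{LS:1978} described this grading by the charge
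of tableaux, and Nakayashiki and Yamada~\cite{NY:1997} by the energy of highest weight
crystal paths. A third description, by the cocharge of rigged configurations, goes back to Kerov,
Kirillov and Reshetikhin~\cite{KKR:1986,KR:1988}. Kirillov, Schilling and
Shimozono~\cite{KSS:2002} established it for the highest weight paths in any tensor product of
Kirillov--Reshetikhin crystals of type $A_{n-1}^{(1)}$.

Counting all paths of a given weight by energy gives the unrestricted Kostka
polynomials~\cite{SW:1999}. Deka and Schilling~\cite{DS:2006} found the corresponding rigged
configurations. Their riggings may be negative, but must lie above lower bounds read off from
some auxiliary tableau. For $n=2$ these objects appear in the work of Takagi~\cite{T:2005}.
The main theorem of~\cite{DS:2006} is a bijection from unrestricted paths to unrestricted
rigged configurations which takes energy to cocharge.

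We know of two proofs of this theorem. The one in~\cite{DS:2006} adjusts the auxiliary
tableau, case by case, along each step of the bijection and of its inverse. A second case
analysis shows that the bijection commutes with the crystal operators; this part was later
carried out in full detail by Sakamoto~\cite{Sa:2014}. The proof of Schilling~\cite{S:2006}
verifies Stembridge's local axioms for crystal operators on rigged configurations, and then
identifies the resulting crystal with the set defined by the tableaux. Both proofs start from
the highest weight theorem of~\cite{KSS:2002}, which involves neither negative riggings nor lower
bound tableaux. So does ours, and it is the only theorem that we quote.

The proof in this paper consists of three observations. Call a choice of at most one string from
each rigged partition a chain.
\begin{enumerate}
\item A lower bound tableau exists if and only if no chain has negative cocharge.
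\item The least cocharge of a chain does not change under a step of the algorithm. Hence the
unrestricted rigged configurations are exactly those which the algorithm reduces to the
empty configuration.
\item Appending $N$ highest weight columns of each height to a path adds $N$ to every rigging.
Energy and cocharge are then affine functions of $N$. They agree for large $N$
by~\cite{KSS:2002}, and therefore also for $N=0$.
\end{enumerate}
Thus no tableau is ever modified, and the inverse algorithm needs no separate analysis.
The bijection obtained is the one of~\cite{DS:2006}. Its compatibility with the crystal
operators, a separate theorem of~\cite{DS:2006,Sa:2014}, is neither used nor reproved.

Two ideas are borrowed from the work of Kuniba, Sakamoto and Yamada~\cite{KSY:2007} on products of
the crystals $B^{1,s}$. Their ultradiscrete tau functions optimize the charge over subsets of a
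rigged configuration, and our chain condition is a variant of the boundary value
$\tau(\emptyset)=0$ noted for nonnegative riggings in~\cite[Lemma 2.3]{KSY:2007}.
They also reach arbitrary paths by attaching a long vacuum path~\cite[Section 7]{KSY:2007}.
The proof of (1) uses the familiar solution of difference inequalities by shortest paths, and the
proof of (2) uses the concavity of vacancy numbers, a standard tool in this
subject~\cite{KSS:2002}. To our knowledge statements (1) and (2), and their use to prove the
theorem, are new.

Section~\ref{sec:paths} fixes the notation for paths. Section~\ref{sec:RC} recalls unrestricted
rigged configurations and states their description by chains
(Proposition~\ref{prop:chain}). Section~\ref{sec:main} contains the conservation law
(Proposition~\ref{prop:delta}) and the proof of the main result (Theorem~\ref{thm:bij}).
The two propositions are proved in two short appendices.

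\section{Unrestricted paths and Kostka polynomials}\label{sec:paths}

\subsection{Crystals of type $A_{n-1}^{(1)}$}
Let $n\ge2$ and $I=\{1,\ldots,n-1\}$. In terms of the standard basis of $\Z^n$ put
$\alpha_a=\epsilon_a-\epsilon_{a+1}$ and $\La_a=\epsilon_1+\cdots+\epsilon_a$ for $a\in I$.
We write $x_+=\max(x,0)$, and $\chi(S)\in\{0,1\}$ for the truth value of a statement $S$.

For $r\in I$ and $s\ge1$, the elements of the Kirillov--Reshetikhin crystal $B^{r,s}$ are the
column-strict tableaux with $r$ rows, $s$ columns and entries at most $n$. A \textbf{path} is an
element $b=b_k\otimes\cdots\otimes b_1$ of
\begin{equation*}
B=B^{r_k,s_k}\otimes\cdots\otimes B^{r_1,s_1}.
\end{equation*}
Its weight $\wt(b)\in\Z^n$ lists the multiplicities of the letters $1,\ldots,n$. Its word is the
concatenation of the row words of $b_k,\ldots,b_1$, each tableau being read from the bottom row
to the top. The path is \textbf{highest weight} if, for all $a\in I$, every final segment of its
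word contains at least as many letters $a$ as letters $a+1$.

\subsection{Unrestricted paths}
For $b\in B^{r,s}$ and $b'\in B^{r',s'}$ let $b\cdot b'$ be the result of row inserting $b'$ into
$b$. The \textbf{combinatorial $R$-matrix} sends $b\otimes b'$ to the unique
$\tilde b'\otimes\tilde b\in B^{r',s'}\otimes B^{r,s}$ with $\tilde b'\cdot\tilde b=b\cdot b'$.
The \textbf{local energy} $H(b\otimes b')$ counts the cells of $b\cdot b'$ outside the diagram
$(s^r)+({s'}^{r'})$. Number the tensor factors from the right, and let $R_i$ and $H_i$ act on
factors $i$ and $i+1$. The \textbf{tail energy} of $b\in B$ is
\begin{equation}\label{eq:D}
\Dt(b)=\sum_{1\le i<j\le k}H_{j-1}R_{j-2}\cdots R_{i+1}R_i(b).
\end{equation}
For $\la\in\Z_{\ge0}^n$ let $\Path(B,\la)$ be the set of all paths in $B$ of weight $\la$. The
\textbf{unrestricted Kostka polynomial} is
\begin{equation*}
X(B,\la)=\sum_{b\in\Path(B,\la)}q^{\Dt(b)}.
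\end{equation*}

\section{Unrestricted rigged configurations and chains}\label{sec:RC}

\subsection{Unrestricted rigged configurations}
By a \textbf{rigged configuration} $Z=(\nu,J)$ we mean a sequence $(Z^{(a)})_{a\in I}$ of finite
multisets of pairs $(i,x)\in\Z_{>0}\times\Z$, with no further condition. A pair
$(i,x)\in Z^{(a)}$ is a \textbf{string} of \textbf{color} $a$, \textbf{length} $i$ and
\textbf{rigging} $x$. The lengths of color $a$ form the partition $\nu^{(a)}$, in which $i$ occurs
$m_i^{(a)}$ times. The \textbf{cocharge} $\cc(Z)$ is the sum of all riggings plus
\begin{equation*}
\cc(\nu)=\frac12\sum_{a,b\in I}\sum_{i,j\ge1}(\alpha_a|\alpha_b)\min(i,j)\,m_i^{(a)}m_j^{(b)},
\end{equation*}
where $(\cdot|\cdot)$ is the standard inner product.

Let $L$ be the \textbf{multiplicity array} of $B$, so that $B$ has $L_j^{(a)}$ factors equal to
$B^{a,j}$. The empty product, with $L=0$, is allowed. For $i\ge0$ put
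$Q_i^{(a)}=\sum_j\min(i,j)m_j^{(a)}$ and $Q_i^{(0)}=Q_i^{(n)}=0$. The
\textbf{vacancy numbers} and the \textbf{weight} of $Z$ with respect to $L$ are
\begin{align}
p_i^{(a)}&=\sum_j\min(i,j)L_j^{(a)}+Q_i^{(a-1)}-2Q_i^{(a)}+Q_i^{(a+1)},\label{eq:p}\\
\wt(Z)&=\sum_{a,j}jL_j^{(a)}\La_a-\sum_a|\nu^{(a)}|\,\alpha_a.\label{eq:wt}
\end{align}
For $\la\in\Z^n$ and $1\le a\le n$ set $c_a=\la_{a+1}+\cdots+\la_n$, and set $c_0=c_1$.
If $\wt(Z)=\la$, then \eqref{eq:p} and~\eqref{eq:wt} give
\begin{equation}\label{eq:basic}
|\nu^{(a)}|\le c_a,\qquad p_0^{(a)}=0,\qquad
p_i^{(a)}=\la_a-\la_{a+1}\quad\text{for large $i$.}
\end{equation}
We call $Z$ \textbf{$L$-bounded} if $x\le p_i^{(a)}$ for all $a\in I$ and $(i,x)\in Z^{(a)}$.
A string with $x=p_i^{(a)}$ is \textbf{singular}.

Now let $\la\in\Z_{\ge0}^n$. Denote by $\A(\la')$ the set of arrays $t$ with columns indexed by
$I$, in which column $a$ is a strictly decreasing sequence of $c_a$ elements of
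$\{1,\ldots,c_{a-1}\}$. Let $h_a(i)$ be the number of entries $\le i$ in column $a$ of $t$, with
$h_n=0$. The \textbf{lower bounds} attached to $t$ are
\begin{equation*}
M_i^{(a)}(t)=h_{a+1}(i)-h_a(i).
\end{equation*}

\begin{definition}[{\cite[Definition 3.2]{DS:2006}}]\label{def:uRC}
The set $\RC(L,\la)$ of \textbf{unrestricted rigged configurations} consists of the $L$-bounded
$Z$ of weight $\la$ for which there is a $t\in\A(\la')$ such that $x\ge M_i^{(a)}(t)$ for all
$a\in I$ and $(i,x)\in Z^{(a)}$.
\end{definition}

\subsection{Chains}
We refer to $(0,0)$ as the \textbf{empty string}.

\begin{definition}
A \textbf{chain} $C$ of $Z$ is a choice of $(i_a,x_a)\in Z^{(a)}\cup\{(0,0)\}$ for each $a\in I$.
With the convention $i_0=i_n=0$, let
\begin{equation}\label{eq:chain}
\cc(C)=\sum_{a\in I}\bigl(x_a+(i_a-i_{a-1})_+\bigr)
\qquad\text{and}\qquad
\mc(Z)=\min_C\cc(C).
\end{equation}
\end{definition}

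Since $(i_a-i_{a-1})_+=i_a-\min(i_{a-1},i_a)$, the number $\cc(C)$ is the cocharge of the rigged
configuration formed by the nonempty strings of $C$. The chain of empty strings shows that
$\mc(Z)\le0$. Note that $\mc(Z)$ depends neither on $L$ nor on $\la$.

\begin{prop}\label{prop:chain}
Let $Z$ be $L$-bounded of weight $\la\in\Z^n$. Then $\mc(Z)=0$ if and only if
$\la\in\Z_{\ge0}^n$ and $Z\in\RC(L,\la)$.
\end{prop}

This is proved in Appendix~\ref{appn:chain}.

\begin{example}\label{ex:small}
Take $n=3$, $B=B^{1,1}\otimes B^{1,1}$ and $\la=(1,0,1)$. A rigged configuration of weight $\la$
consists of a string $(1,x)$ of color $1$ and a string $(1,y)$ of color $2$. It is $L$-bounded if
$x\le1$ and $y\le-1$. The nonempty chains have cocharges $x+1$, $y+1$ and $x+y+1$. Hence
$\RC(L,\la)$ has the two elements $(x,y)=(0,-1)$ and $(1,-1)$, of cocharge $0$ and $1$.
\end{example}

\section{Bijection}\label{sec:main}

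The goal of this section is the following result.

\begin{theorem}[{\cite[Theorem 4.1]{DS:2006}}]\label{thm:bij}
For every $B=B^{r_k,s_k}\otimes\cdots\otimes B^{r_1,s_1}$, with multiplicity array $L$, and every
$\la\in\Z_{\ge0}^n$, there is a bijection $\Phi:\Path(B,\la)\to\RC(L,\la)$ such that
$\Dt(b)=\cc(\Phi(b))$ for all $b\in\Path(B,\la)$.
\end{theorem}

Inclusion-exclusion over the tableaux in Definition~\ref{def:uRC} turns this into the fermionic
formula of~\cite{DS:2006}. Write $M_i^{(a)}(S)=\max_{t\in S}M_i^{(a)}(t)$, and let
$\qbin{m+p}{m}$ be the sum of $q^{x_1+\cdots+x_m}$ over the weakly decreasing $m$-tuples of
integers with $0\le x_j\le p$ for all $j$.

\begin{corollary}
With $\nu$ running over the sequences of partitions for which~\eqref{eq:wt} equals $\la$,
\begin{equation*}
X(B,\la)=\sum_{\emptyset\ne S\subseteq\A(\la')}(-1)^{|S|+1}\sum_\nu q^{\cc(\nu)}
\prod_{a,i}q^{m_i^{(a)}M_i^{(a)}(S)}\qbin{m_i^{(a)}+p_i^{(a)}-M_i^{(a)}(S)}{m_i^{(a)}}.
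\end{equation*}
\end{corollary}

\subsection{Operations on rigged configurations}
The algorithm of~\cite{KR:1988,KSS:2002} makes sense for every $L$-bounded $Z$, whether or not it
obeys a lower bound. It has two kinds of steps.

\textbf{Splitting} applies when the leftmost factor of $B$ is $B^{r,s}$ with $s\ge2$. It replaces
this factor by $B^{r,1}\otimes B^{r,s-1}$ and keeps $Z$. The weight is unchanged and no vacancy
number decreases, so $Z$ stays bounded.

\textbf{Box removal} $\delta_r$ applies when the leftmost factor is $B^{r,1}$. It replaces this
factor by $B^{r-1,1}$, or deletes it if $r=1$. Call the new multiplicity array $\Lt$. Put
$\ell^{(a)}=1$ for $0\le a<r$. For $a=r,r+1,\ldots$ in turn, select a shortest singular string
of color $a$ among those of length at least $\ell^{(a-1)}$, and let $\ell^{(a)}$ be its length.
The \textbf{rank} $d\le n$ is the first $a$ for which there is no such string. Put
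$\ell^{(a)}=\infty$ for $a\ge d$. To form $\Zt=\delta_r(Z)$, shorten each selected string by one,
discard those of length zero, and rig the other shortened strings so that they are singular in
$\Zt$ with respect to $\Lt$. Unselected strings keep their riggings.

Quantities belonging to $\Zt$ and $\Lt$ carry a tilde. By~\eqref{eq:p} and~\eqref{eq:wt} we have
$\wt(\Zt)=\wt(Z)-\epsilon_d$ and
\begin{equation}\label{eq:change}
\pt_i^{(a)}=p_i^{(a)}-\chi(\ell^{(a-1)}\le i<\ell^{(a)})+\chi(\ell^{(a)}\le i<\ell^{(a+1)}).
\end{equation}
No string of $Z^{(a)}$ with $\ell^{(a-1)}\le i<\ell^{(a)}$ is singular. Hence $\Zt$ is
$\Lt$-bounded.

\begin{prop}\label{prop:delta}
For every $L$-bounded $Z$ we have $\mc(\delta_r(Z))=\mc(Z)$.
\end{prop}

This is proved in Appendix~\ref{appn:delta}.

\subsection{The algorithm}
Let $Z$ be $L$-bounded and let $B^{r,s}$ be the leftmost factor of $B$. Split off a column if
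$s\ge2$, apply $\delta_r,\delta_{r-1},\ldots,\delta_1$, and write the ranks into this column from
bottom to top. Repeat until no factor is left. The outcome is a filling $\Psi_B(Z)$ of the
rectangles of $B$, not yet known to be column-strict, and a rigged configuration $\rho(Z)$ which is
bounded for the zero array. We call $\rho(Z)$ the \textbf{residue} of $Z$.
Since $\wt(Z)=\wt(\Psi_B(Z))+\wt(\rho(Z))$, and since for $L=0$ only the empty configuration
has weight zero,
\begin{equation}\label{eq:residue}
\rho(Z)=\emptyset\quad\Longleftrightarrow\quad\wt(\Psi_B(Z))=\wt(Z).
\end{equation}

\begin{corollary}\label{cor:residue}
Let $Z$ be $L$-bounded of weight $\la\in\Z_{\ge0}^n$. Then $Z\in\RC(L,\la)$ if and only if
$\rho(Z)=\emptyset$.
\end{corollary}

\begin{proof}
By Propositions~\ref{prop:chain} and~\ref{prop:delta}, $Z\in\RC(L,\la)$ if and only if
$\mc(\rho(Z))=0$. This holds if $\rho(Z)$ is empty. Conversely, if it holds, then
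Proposition~\ref{prop:chain} for $L=0$ shows that $\wt(\rho(Z))$ has nonnegative entries. They sum
to zero by~\eqref{eq:wt}. So they all vanish, and $\rho(Z)$ is empty.
\end{proof}

\begin{example}
In Example~\ref{ex:small} the riggings $(x,y)=(0,-1)$ and $(1,-1)$ give the paths $1\otimes3$ and
$3\otimes1$, of energy $0$ and $1$, and the residues are empty. For $(x,y)=(-1,-1)$, where
$\mc(Z)=-1$, no string is ever selected. Then $\Psi_B(Z)=1\otimes1$ and $\rho(Z)=Z$.
\end{example}

\begin{remark}\label{rem:same}
In~\cite{DS:2006,S:2007} the step $\delta_r$ with $r\ge2$ is written as $\delta_1\circ\rclb$. Here
$\rclb$ replaces $B^{r,1}$ by $B^{1,1}\otimes B^{r-1,1}$ and adds a singular string of length one
in each color $a<r$, which changes no vacancy number. The map $\delta_1$ selects and discards
exactly these strings and then continues as $\delta_r$ does. So the two descriptions agree, and
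$\Psi_B$ is the recursion for $\Phi^{-1}$ prescribed by~\cite[Definition 4.6]{DS:2006}.
\end{remark}

We can now state the highest weight theorem. It is phrased in~\cite{KSS:2002} in terms of
Littlewood--Richardson tableaux; for the formulation by paths see~\cite[Section 4]{S:2007}.

\begin{theorem}[Kirillov, Schilling and Shimozono~\cite{KSS:2002}]\label{thm:KSS}
The map $\Psi_B$ restricts to a weight preserving bijection from the $L$-bounded rigged
configurations with nonnegative riggings onto the highest weight paths in $B$. For these rigged
configurations $\Dt(\Psi_B(Z))=\cc(Z)$.
\end{theorem}

It is customary to require also that all $p_i^{(a)}\ge0$ and that the weight be a partition. This
is automatic. Indeed, $p_i^{(a)}$ is nonnegative at $i=0$ and at the parts of $\nu^{(a)}$, concave
between these points, and weakly increasing after the last of them. The weight is then a partition
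by~\eqref{eq:basic}.

\subsection{Proof of Theorem~\ref{thm:bij}}
We show that $\Psi_B$ is a bijection from $\RC(L,\la)$ to $\Path(B,\la)$ taking $\cc$ to $\Dt$.
Its inverse is the required $\Phi$.

Let $u_a\in B^{a,1}$ be the column with entries $1,\ldots,a$, and put
\begin{equation*}
u=u_{n-1}\otimes\cdots\otimes u_1\in U=B^{n-1,1}\otimes\cdots\otimes B^{1,1}.
\end{equation*}
Write $Z[N]$ for $Z$ with $N$ added to every rigging. Passing from $B$ to $B\otimes U^{\otimes N}$
adds $N$ to every $p_i^{(a)}$ with $i\ge1$, and adds $N\wt(u)$ to the weight. Hence $Z$ is bounded
for $B$ exactly when $Z[N]$ is bounded for $B\otimes U^{\otimes N}$, and the two have the same
singular strings. The steps of the algorithm therefore commute with the shift, so that
\begin{equation}\label{eq:shift}
\Psi_{B\otimes U^{\otimes N}}(Z[N])=\Psi_B(Z)\otimes\Psi_{U^{\otimes N}}(\rho(Z)[N]).
\end{equation}

Let $Z\in\RC(L,\la)$ and $b=\Psi_B(Z)$. By Corollary~\ref{cor:residue} the residue is empty. Since
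$\delta_r$ has rank $r$ on the empty configuration, \eqref{eq:shift} becomes
\begin{equation}\label{eq:vacuum}
\Psi_{B\otimes U^{\otimes N}}(Z[N])=b\otimes u^{\otimes N}.
\end{equation}
For large $N$ the riggings of $Z[N]$ are nonnegative, and Theorem~\ref{thm:KSS} applies
to~\eqref{eq:vacuum}. It shows that $b$ is a path and that $b$ determines $Z$.
By~\eqref{eq:residue} the weight of $b$ is $\la$. Thus $\Psi_B$ maps $\RC(L,\la)$ injectively into
$\Path(B,\la)$.

Conversely let $b\in\Path(B,\la)$. For large $N$ the path $b\otimes u^{\otimes N}$ is highest
weight. By Theorem~\ref{thm:KSS} it is the image of $Z[N]$ for some $L$-bounded $Z$ of weight
$\la$, and $\Psi_B(Z)=b$ by~\eqref{eq:shift}. Now $\rho(Z)=\emptyset$ by~\eqref{eq:residue}, so
$Z\in\RC(L,\la)$ by Corollary~\ref{cor:residue}. This proves surjectivity.

It remains to compare the statistics. The tableaux $u_a\cdot u_{a'}$ and $u_{a'}\cdot u_a$ are
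equal and have shape $(1^a)+(1^{a'})$. Hence $R(u_a\otimes u_{a'})=u_{a'}\otimes u_a$ and
$H(u_a\otimes u_{a'})=0$. Consider the terms of~\eqref{eq:D} for $b\otimes u^{\otimes N}$. Those
with positions $i$ and $j$ both in $b$ add up to $\Dt(b)$. Those with both positions in
$u^{\otimes N}$ vanish. If position $i$ holds a column $u_a$ of $u^{\otimes N}$ and position $j$
lies in $b$, then the $R$-matrices first carry $u_a$ unchanged to the position next to $b$. So the
term depends only on $b$, on $a$ and on the chosen factor of $b$. Each $u_a$ occurs $N$ times, and
consequently
\begin{equation*}
\Dt(b\otimes u^{\otimes N})=\Dt(b)+N\,E(b)
\end{equation*}
with $E(b)$ independent of $N$. On the other hand $\cc(Z[N])=\cc(Z)+Nm$, where $m$ is the number
of strings of $Z$. By~\eqref{eq:vacuum} and Theorem~\ref{thm:KSS} these two affine functions of
$N$ agree for all large $N$. Their constant terms are then equal, that is, $\Dt(b)=\cc(Z)$.
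\qed

\appendix

\section{Proof of Proposition~\ref{prop:chain}}\label{appn:chain}

Call a function $h:\Z_{\ge0}\to\Z$ a \textbf{staircase} if $h(0)=0$ and $h(i)-h(i-1)\in\{0,1\}$
for all $i\ge1$. For $\la\in\Z_{\ge0}^n$, giving $t\in\A(\la')$ is the same as giving staircases
$h_1,\ldots,h_n$ with
\begin{equation}\label{eq:end}
h_a(i)=c_a\qquad\text{for $i\ge c_{a-1}$.}
\end{equation}
The lower bounds of Definition~\ref{def:uRC} read
\begin{equation}\label{eq:lower}
h_{a+1}(i)\le h_a(i)+x\qquad\text{for $(i,x)\in Z^{(a)}$.}
\end{equation}

Suppose that such staircases exist. The empty string also satisfies~\eqref{eq:lower}, and
$(i-j)_+\ge h_a(i)-h_a(j)$ for all $i,j\ge0$. So every chain has
\begin{equation*}
\cc(C)\ge\sum_{a\in I}\bigl(h_{a+1}(i_a)-h_a(i_{a-1})\bigr)=h_n(i_{n-1})-h_1(0)=0,
\end{equation*}
and $\mc(Z)=0$.

Conversely suppose that $\mc(Z)=0$. For a chain $C$ and $1\le a\le n$, let $\cc_{<a}(C)$ be the
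sum of the first $a-1$ terms in~\eqref{eq:chain}. This is the cocharge of the chain obtained by
making the strings of color $\ge a$ empty, so it is nonnegative. Define
\begin{equation*}
g_a(i)=\min_C\bigl\{\cc_{<a}(C)+(i-i_{a-1})_+\bigr\}.
\end{equation*}
Then $g_a(0)=0$. Being a minimum of finitely many functions with increments $0$ or $1$, the
function $g_a$ is a staircase. Also $g_1(i)=i$. If $(i,x)\in Z^{(a)}$, take a chain attaining
$g_a(i)$ and make $(i,x)$ its string of color $a$. This gives
\begin{equation}\label{eq:g}
g_{a+1}(i)\le g_a(i)+x.
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
g_a(i)\ge i-\la_a\qquad\text{for $1\le a\le n$ and $i\ge0$.}
\end{equation}
It suffices to show that $\cc_{<a}(C)\ge i_{a-1}-\la_a$ for every chain $C$. This involves only the
colors less than $a$. So we may assume that for each color $b\ge a$ the string $(i_b,x_b)$ is a
longest one in $Z^{(b)}\cup\{(0,0)\}$. Let $i$ grow from $i_b$ to infinity in the
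formula~\eqref{eq:p} for $p_i^{(b)}$. Then $Q_i^{(b)}$ is constant, $Q_i^{(b-1)}$ gains at least
$(i_{b-1}-i_b)_+$, and the other terms do not decrease. By boundedness and~\eqref{eq:basic},
\begin{equation*}
x_b\le p_{i_b}^{(b)}\le\la_b-\la_{b+1}-(i_{b-1}-i_b)_+.
\end{equation*}
Hence $x_b+(i_b-i_{b-1})_+\le\la_b-\la_{b+1}+i_b-i_{b-1}$. Summing over $a\le b\le n-1$ yields
\begin{equation*}
0\le\cc(C)\le\cc_{<a}(C)+\la_a-\la_n+i_{n-1}-i_{a-1}.
\end{equation*}
Since $i_{n-1}\le|\nu^{(n-1)}|\le c_{n-1}=\la_n$, the claim follows.

Setting $i=0$ in~\eqref{eq:claim} shows that $\la\in\Z_{\ge0}^n$. Setting $i=c_{a-1}$ shows that
$g_a(c_{a-1})\ge c_a$ for $a\ge2$, and $g_1(c_0)=c_1$ because $c_0=c_1$. So the staircases
$h_a=\min(g_a,c_a)$ satisfy~\eqref{eq:end}. For $(i,x)\in Z^{(a)}$ we have
$g_a(i)\le i\le c_a$ by~\eqref{eq:basic}, whence $h_a(i)=g_a(i)$. As $h_{a+1}\le g_{a+1}$,
inequality~\eqref{eq:lower} follows from~\eqref{eq:g}. Therefore $Z\in\RC(L,\la)$.
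\qed

\section{Proof of Proposition~\ref{prop:delta}}\label{appn:delta}

We pass from $Z$ to $\Zt=\delta_r(Z)$ one color at a time. Let $d$ be the rank, and let $Z_a$
agree with $\Zt$ in the colors less than $a$ and with $Z$ in the others. Then $Z_r=Z$ and
$Z_d=\Zt$. It suffices to prove $\mc(Z_a)=\mc(Z_{a+1})$ for $r\le a<d$.

Fix such an $a$ and put $\ell=\ell^{(a)}$. For $i\ge0$ let
\begin{equation}\label{eq:y}
\begin{split}
y(i)&=p_i^{(a)}-\chi(\ell^{(a-1)}\le i<\ell)\\
&=\sum_j\min(i,j)\Lt_j^{(a)}+\Qt_i^{(a-1)}+Q_i^{(a+1)}-Q_i^{(a)}-\Qt_i^{(a)}.
\end{split}
\end{equation}
For the second line, note that the tildes on $L^{(a)}$ and $Q^{(a-1)}$ together subtract
$\chi(i\ge\ell^{(a-1)})$ from~\eqref{eq:p}, while the tilde on one copy of $Q^{(a)}$ adds
$\chi(i\ge\ell)$. By~\eqref{eq:change}, $y(i)$ equals $\pt_i^{(a)}$ for $i<\ell$ and $p_i^{(a)}$
for $i\ge\ell$. So $Z_{a+1}$ arises from $Z_a$ by the single replacement
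\begin{equation*}
(\ell,y(\ell))\longmapsto(\ell-1,y(\ell-1))
\end{equation*}
in color $a$. For $\ell=1$ the new string is the empty one. Let $K$ consist of the unselected
strings of color $a$ together with the empty string. Both $Z$ and $\Zt$ are bounded, so
\begin{equation}\label{eq:K}
x\le y(j)\qquad\text{for $(j,x)\in K$.}
\end{equation}

Now fix the strings of a chain in all colors other than $a$. The possible choices are the same for
$Z_a$ and $Z_{a+1}$. If the chain is completed by a string $(i,x)$ of color $a$, its cocharge is a
constant plus
\begin{equation*}
w(i,x)=x+i-\min(i,i_{a-1})-\min(i,i_{a+1}).
\end{equation*}
Put $F(i)=w(i,y(i))$. We have to show that
\begin{equation*}
\min\bigl(F(\ell),\,\min_K w\bigr)=\min\bigl(F(\ell-1),\,\min_K w\bigr).
\end{equation*}
This is clear if $F(\ell)=F(\ell-1)$. Otherwise, by~\eqref{eq:K}, it is enough to find a length $j$
occurring in $K$ with $F(j)\le\min(F(\ell-1),F(\ell))$.

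By~\eqref{eq:y}, the increments $\Delta(i)=F(i)-F(i-1)$ for $i\ge1$ are
\begin{equation*}
\Delta(i)=\gamma(i)-2\kappa(i)+\chi(i>\ell)-\chi(i<\ell).
\end{equation*}
Here $\kappa(i)$ counts the strings in $K$ of length at least $i$. The term $\gamma(i)$ is
$\sum_{j\ge i}\Lt_j^{(a)}$ plus the number of strings of $Z_a$ of colors $a\pm1$ and length at
least $i$ which are not in the chain. In particular $\gamma$ is nonnegative and weakly decreasing.

Suppose that $\Delta(\ell)\ge1$. Let $j$ be the largest length less than $\ell$ occurring in $K$,
possibly $0$. For $j<i<\ell$ we have $\kappa(i)=\kappa(\ell)$, so that
$\Delta(i)\ge\Delta(\ell)-1\ge0$. Hence $F(j)\le F(\ell-1)<F(\ell)$.

Suppose that $\Delta(\ell)\le-1$. Then $\kappa(\ell)>0$, so there is a smallest length $j\ge\ell$
occurring in $K$. For $\ell<i\le j$ we have $\kappa(i)=\kappa(\ell)$, so that
$\Delta(i)\le\Delta(\ell)+1\le0$. Hence $F(j)\le F(\ell)<F(\ell-1)$.
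\qed

\end{document}
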